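\documentclass[11pt]{amsart}
\usepackage[hmargin=1.2in,vmargin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Explicit tensors for the Ryu--Takayanagi formula]{Exact Ryu--Takayanagi entropies on every network using one explicit stabilizer tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a stabilizer tensor whose copies, contracted along any network up to a given size, produce a state that obeys the Ryu--Takayanagi formula exactly. For every set of boundary legs, the entanglement spectrum is flat and the entropy is the minimum cut times the logarithm of the bond dimension. On general networks this was previously achieved by drawing an independent random tensor at each vertex. Our tensor is computed in deterministic polynomial time and does not depend on the network. For networks of degree at most $k$ with at most $s$ edges, each leg carries $O(k^4s^5\log(ks))$ qudits, of any prescribed odd prime dimension.

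The construction also works for qubits, provided that no edge joins two ports with the same number. Every graph can be wired in this way if the number of ports is doubled. We show that no qubit stabilizer tensor works without some such restriction.

The proof expresses entropies as ranks of a matrix that is linear in the data defining the tensor. A min-cut inequality for subspaces bounds the noncommutative rank of this matrix. We then attain that bound with explicit Hankel matrices, twisted so that they lie in a division ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tensor network is a graph in which some edges, called \emph{legs}, have only one end. Each edge carries an index taking $D$ values, where $D$ is the \emph{bond dimension}, and each vertex carries a tensor in the indices of its edges. Multiplying the tensors and summing over the internal indices gives a quantum state $\psi$ on the legs. For a set $A$ of legs, let $\mu(A)$ be the least number of edges whose removal separates $A$ from the other legs. All correlations between the two sides pass through such a cut, so the entanglement entropy of $A$ satisfies
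\[ S(A)\le \mu(A)\log D . \]
Equality here is the discrete form of the Ryu--Takayanagi (RT) formula \cite{RT}, and it is a main reason that tensor networks are used as models of holography \cite{Swingle,PYHP,HNQTWY}. We say that $\psi$ \emph{obeys the RT formula} if equality holds for every $A$.

Equality for one prescribed region is easy to arrange. Menger's theorem gives $\mu(A)$ edge-disjoint paths, and one sends a maximally entangled pair along each. The difficulty is to serve exponentially many regions with the same tensors. Randomness does this: Hayden et al.\ \cite{HNQTWY} showed that independent random stabilizer tensors obey the formula with high probability when $D$ is a large prime. Their argument does not exhibit the tensors, and we know of no efficient way to check that a given sample works for all regions. The standard explicit building blocks, perfect tensors, are proved to give equality for connected regions of planar networks of nonpositive curvature \cite{PYHP}, and they can fail in general.

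This leaves the question of whether one can write down tensors that obey the RT formula on an arbitrary network. We show that one can, and that a single tensor serves all vertices of all networks up to a given size.

To use one tensor everywhere, we number its $k$ indices, which we call \emph{ports}. A network specifies the port used by each end of each edge, and unused ports have their index fixed to $0$. An edge is a \emph{mirror edge} if its two ends use the same port number. Our main result is the following. It combines Theorem~\ref{thm:final} and Proposition~\ref{prop:qubit}.

\begin{theorem}[Main]\label{thm:main}
For every prime $p$ and all integers $k,s\ge2$, there is a stabilizer tensor $T$ with $k$ ports, each consisting of $d=O(k^4s^5\log(ks))$ qudits of dimension $p$, with the following properties. It is a graph state, and its graph is computable deterministically in time $\mathrm{poly}(p,k,s)$. With bond dimension $D=p^d$:
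\begin{enumerate}
\item[(i)] If $p$ is odd, then placing $T$ at every vertex of any network with $k$ ports and at most $s$ edges gives a state that obeys the RT formula.
\item[(ii)] If $p=2$, the same holds for every such network that has no mirror edge.
\end{enumerate}
For $k\ge4$ and $s\ge6$, no qubit stabilizer tensor, with any number of qubits per port, satisfies the conclusion of \textup{(i)}.
\end{theorem}

No geometric assumption is made on the network. Loops and parallel edges are allowed, so graphs with integer edge weights are included. The spectra are flat, so all R\'enyi entropies equal $\mu(A)\log D$ as well.

Part (ii) covers, for instance, every portion of the square lattice wired with left, right, up and down ports. It also covers an arbitrary graph of maximum degree $k$ if we allow $2k$ ports: orient the internal edges, and reserve the last $k$ ports for incoming ends. Hence the entropy vector of any graph model of holography \cite{BNOSSW} with integer weights is, up to scale, exactly that of an explicit qubit stabilizer state. Declaring some legs to be logical gives quantum codes whose correctable erasure patterns are determined exactly by minimum cuts (Corollary~\ref{cor:code}).

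Explicitness comes at a price in size. For the random construction it suffices that $\log D$ be linear in the size of the network, whereas we need a larger polynomial.

\subsection{Prior and related work}

Pastawski, Yoshida, Harlow and Preskill \cite{PYHP} introduced networks of perfect tensors and proved the formula in the planar setting mentioned above. Random tensor networks were analyzed in \cite{HNQTWY}. Their stabilizer version was developed further by Nezami and Walter \cite{NW}, and by Apel, Kohler and Cubitt \cite{AKC}, who use it to obtain exact entropies for disconnected regions of hyperbolic networks. These are the results closest to ours. In all three of these works on random networks, the tensors at different vertices are independent.

Networks with the same tensor at every vertex have been studied through the rank of the reduced state. Calegari, Freedman and Walker \cite{CFW} conjectured that some tensor always attains rank $D^{\mu(A)}$. Cui et al.\ \cite{CFSSM} gave a counterexample, and Gesmundo, Landsberg and Walter \cite{GLW} showed that equality can fail for infinitely many $D$. Hastings \cite{Hastings} proved that rank $(1-o(1))D^{\mu(A)}$ is attainable as $D\to\infty$, and suggested that equality may hold for some $D>1$. Theorem~\ref{thm:main}(i) implies this, but our goal is a different one. We want flat spectra for all regions at once, from a tensor that has polynomially many qudits and is written down before the network is known. Figure~\ref{fig:table} compares these results.

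\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Tensors & Construction & Networks & Regions & Guarantee & Reference\\
\hline
Perfect & Explicit & Planar, curvature $\le0$ & Connected & Exact & \cite{PYHP}\\
Routing, per vertex & Explicit & All & One & Exact & \cite{CFSSM}\\
Stabilizer, per vertex & Randomized & All & All & Exact & \cite{HNQTWY}\\
One Gaussian tensor & Randomized & All & All & Asymptotic rank & \cite{Hastings}\\
\textbf{One stabilizer tensor} & Explicit & All & All & Exact & Thm.~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Constructions that meet the min-cut bound. In the last three rows the bond dimension grows with the size of the network.}
\label{fig:table}
\end{figure}

Our proof borrows three ideas. The first is due to Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT}, who showed that noncommutative rank can be read off from an ordinary rank by means of subspace designs; see also Kopparty and Saraf \cite{KS}. Subspace designs were defined by Guruswami and Xing \cite{GX}, and the Wronskian argument behind their explicit construction is due to Guruswami and Kopparty \cite{GK}. The second idea is the use of a division algebra to round a rank up to a multiple of the block size, due to Ivanyos, Qiao and Subrahmanyam \cite{IQS} and used for hitting sets in \cite{ACM}. The third is Bartholdi's method \cite{Bartholdi} of converting a subspace into a fractional set. We prove the versions that we need, and claim no novelty for these methods.

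\subsection{Open questions}
We have not tried to optimize the exponent of $s$. It would be interesting to match the linear bound of the random construction, or to obtain $S(A)\ge(1-\varepsilon)\mu(A)\log D$ for all $A$ deterministically with polylogarithmically many qudits per leg. We also do not know an explicit non-stabilizer qubit tensor that handles mirror edges.

\subsection{Organization}
Section~\ref{sec:tech} outlines the proof. Section~\ref{sec:prelim} gives the definitions and expresses entropies as ranks. Section~\ref{sec:cut} proves the min-cut inequality for subspaces. Sections~\ref{sec:hankel} and \ref{sec:twist} construct the matrices that define the tensor. Section~\ref{sec:final} combines these results and proves the limitation for qubits.

\section{Our techniques}\label{sec:tech}

The argument has one part that concerns the network and one that concerns only matrices.

\subsection{From entropies to cuts}
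We take the tensor to be the phase of a bilinear form, specified by a $k\times k$ array of $N\times N$ matrices $X_{ij}$ over a finite field. The contraction is then a character sum. Each entropy is determined by the ranks of submatrices of a matrix $M$ that is linear in the $X_{ij}$.

For the best choice of large matrices $X_{ij}$, such a rank is governed by the noncommutative rank, which is a minimum over subspaces. If every vertex had its own variables, only coordinate subspaces would matter, and the minimum would be a cut in the graph. Here every variable occurs at every vertex, so other subspaces must be considered. We attach to a subspace the probability that each coordinate is a pivot in a random order. This turns the subspace into a fractional cut that costs no more.

\subsection{Explicit matrices}
It remains to find one tuple of matrices that attains the noncommutative rank of every linear matrix of size at most $s$. We start with Hankel matrices, obtained by cutting the parity-check matrix of a Reed--Solomon code into blocks of consecutive evaluation points. A Wronskian count shows that they miss the target rank by an amount that is independent of $N$. We choose $N$ larger than this amount.

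Next we deform the matrices, using a parameter $z$, into a ring over which every rank is a multiple of $N$. The error must then vanish for generic $z$. The relevant determinants are polynomials in $z$ of bounded degree over a fixed small field. So one algebraic number of larger degree is generic for all networks and all regions together, and no union bound is needed.

\section{Preliminaries on tensor networks}\label{sec:prelim}

\subsection{Networks and cuts}

\begin{defn}[Network]
A \emph{network with $k$ ports} consists of a finite vertex set $V$ and a finite edge set $E=I\sqcup\partial$. Each internal edge $e\in I$ is attached to two \emph{slots} in $V\times[k]$, and each leg $e\in\partial$ to one slot. No slot is used twice. An internal edge attached to $(v,i)$ and $(w,j)$ is a \emph{mirror edge} if $i=j$.
\end{defn}

We regard a leg as also having a \emph{free end}. Let $A,B\subseteq\partial$ be disjoint and let $\varphi:V\to[0,1]$. Give each slot $(v,i)$ the value $\varphi(v)$, give the free ends of $A$ the value $0$, and give those of $B$ the value $1$. Define $\mathrm{cut}(\varphi)$ as the sum, over $e\in I\cup A\cup B$, of the absolute difference between the values at the two ends of $e$. Let $\mu(A,B)$ be the minimum of $\mathrm{cut}(\varphi)$ over $\varphi:V\to\{0,1\}$. Then $\mu(A,B)=\mu(B,A)$, and we put $\mu(A)=\mu(A,\partial\setminus A)$. Rounding at a uniformly random threshold preserves the expected value of $\mathrm{cut}$, so
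\begin{equation}\label{eq:threshold}
\mathrm{cut}(\varphi)\ge\mu(A,B)\qquad\text{for every }\varphi:V\to[0,1].
\end{equation}

Let $\Sigma$ be a set of size $D$ with a distinguished element $0$, and let $T:\Sigma^k\to\mathbb{C}$. The (unnormalized) state of the network is
\[
\psi(a_\partial)=\sum_{a_I\in\Sigma^I}\ \prod_{v\in V}T(a_{v,1},\dots,a_{v,k}),
\]
where $a_{v,i}$ is the label of the edge attached to $(v,i)$, or $0$ if that slot is unused. The \emph{Schmidt rank} of $\psi$ at $A$ is the rank of $\psi$ viewed as a $\Sigma^A\times\Sigma^{\partial\setminus A}$ matrix. Fixing the labels on a minimum cut makes the sum factor into a function of $a_A$ times a function of $a_{\partial\setminus A}$. This gives the standard upper bound.

\begin{fact}\label{fact:upper}
The Schmidt rank of $\psi$ at $A$ is at most $D^{\mu(A)}$.
\end{fact}

Thus $\psi$ obeys the RT formula exactly when, for every $A$, this matrix has $D^{\mu(A)}$ nonzero singular values, all equal.

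\subsection{Bilinear tensors}

Let $K$ be a finite field of characteristic $p$, and put $\chi(a)=\exp(2\pi\sqrt{-1}\,\Tr_{K/\F_p}(a)/p)$.

\begin{defn}[Bilinear tensor]\label{def:tensor}
Given $X_{ij}\in K^{N\times N}$ for $i,j\in[k]$, let $\Sigma=K^N\times K^N$ and
\[
T\bigl((x_1,y_1),\dots,(x_k,y_k)\bigr)=\chi\Bigl(\sum_{i,j}x_i^{\top}X_{ij}\,y_j\Bigr).
\]
\end{defn}

In an $\F_p$-basis of $K$, the trace in the exponent is an $\F_p$-bilinear form between the $x$-coordinates and the $y$-coordinates. So $T$ is a bipartite graph state, and in particular a stabilizer state. It has $2N[K:\F_p]$ qudits per port, and $D=|K|^{2N}$.

For a network and a port $j$, let $P_j$ be the $V\times E$ matrix whose $(v,e)$ entry is $1$ if $e$ is attached to $(v,j)$, and $0$ otherwise. Put
\begin{equation}\label{eq:M}
M=\sum_{i,j}P_i^{\top}P_j\otimes X_{ij}.
\end{equation}
For $R,R'\subseteq E$ we write $M[R,R']$ for the submatrix with block rows $R$ and block columns $R'$.

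\begin{lemma}\label{lem:gauss}
Suppose that $M[I,I]$ is invertible, and let $\partial=A\sqcup B$. Then $\psi$, viewed as a $\Sigma^A\times\Sigma^B$ matrix, has $|K|^r$ nonzero singular values, all equal, where
\[
r=\rk M[I\cup A,I\cup B]+\rk M[I\cup B,I\cup A]-2N|I| .
\]
\end{lemma}

\begin{proof}
For edge labels $(x_e,y_e)_{e\in E}$, the product of the vertex tensors is $\chi(x^\top My)$. The sum over $x_I$ vanishes unless $M[I,I]y_I+M[I,\partial]y_\partial=0$, and this equation determines $y_I$. Hence
\[
\psi=|K|^{N|I|}\,\chi(x_\partial^\top Qy_\partial),\qquad Q=M[\partial,\partial]-M[\partial,I]\,M[I,I]^{-1}M[I,\partial].
\]
The blocks $Q[A,A]$ and $Q[B,B]$ multiply rows and columns by phases, which does not affect singular values. What remains is
\[
\chi\bigl(x_A^\top Q[A,B]\,y_B+x_B^\top Q[B,A]\,y_A\bigr).
\]
The argument of $\chi$ is a bilinear form in $(x_A,y_A)$ and $(x_B,y_B)$. Its rank is $\rk Q[A,B]+\rk Q[B,A]$, which equals $r$ by the rank formula for Schur complements. Invertible linear substitutions on the two sides only permute rows and columns, so we may assume that the form is $\sum_{t\le r}a_tb_t$. The matrix is then the tensor product of an all-ones matrix with $r$ copies of $(\chi(ab))_{a,b\in K}$, and the latter is a multiple of a unitary matrix.
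\end{proof}

\section{A min-cut inequality for subspaces}\label{sec:cut}

For a tuple $\C=(C_1,\dots,C_m)$ of matrices with $c$ columns over a field $F$, and a subspace $U\subseteq F^c$, write $\C U=\sum_\ell C_\ell U$. Define
\begin{equation}\label{eq:rho}
\rho(\C)=\min_{U\subseteq F^c}\bigl(c-\dim U+\dim\C U\bigr).
\end{equation}
This is the noncommutative rank of $\C$ \cite{FR}, but we use only the formula \eqref{eq:rho}. In this section we bound it from below for the coefficients of \eqref{eq:M}. Orthogonal complements are taken with respect to the standard bilinear form.

\subsection{Pivot probabilities}

The following function is the Steiner point of the matroid polytope of a subspace, used in a similar way in \cite{Bartholdi}.

\begin{defn}
Let $\Omega$ be a finite set and $Y\subseteq F^\Omega$ a subspace. Given a linear order on $\Omega$, call $\omega$ a \emph{pivot} of $Y$ if some $y\in Y$ is nonzero at $\omega$ and zero at all earlier coordinates. Let $\varphi_Y(\omega)$ be the probability that $\omega$ is a pivot in a uniformly random order.
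\end{defn}

\begin{lemma}\label{lem:pivot}
The function $\varphi_Y$ has the following properties.
\begin{enumerate}
\item[(a)] $\sum_\omega\varphi_Y(\omega)=\dim Y$.
\item[(b)] If $Y\subseteq Y'$, then $\varphi_Y\le\varphi_{Y'}$.
\item[(c)] Permuting coordinates permutes the values of $\varphi_Y$ accordingly. Changing signs of coordinates has no effect.
\item[(d)] If $Y'$ is the projection of $Y$ to $\Omega'\subseteq\Omega$, then $\varphi_Y\le\varphi_{Y'}$ on $\Omega'$. Equality holds if $Y$ contains $Y'$ extended by zeros.
\item[(e)] $\varphi_{Y^\perp}=1-\varphi_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each order, a basis in echelon form shows that there are $\dim Y$ pivots. This gives (a), and (b) and (c) are immediate. For (d), note that the induced order on $\Omega'$ is uniform. A vector witnessing that $\omega\in\Omega'$ is a pivot of $Y$ projects to a witness for $Y'$. Under the extra hypothesis, a witness for $Y'$ extends by zeros to one for $Y$.

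For (e), $\omega$ fails to be a pivot of $Y$ exactly when $y_\omega$ is, on $Y$, a linear combination of the earlier coordinates. This says that some vector of $Y^\perp$ is nonzero at $\omega$ and zero at all later coordinates. Equivalently, $\omega$ is a pivot of $Y^\perp$ in the reversed order.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{thm:cut}
Let $A,B$ be disjoint sets of legs of a network, and let $F$ be a field. Assume that $F$ has characteristic other than $2$, or that the network has no mirror edge. Let $\C$ be the tuple of the $k^2$ matrices $(P_i^\top P_j)[I\cup A,I\cup B]$ over $F$. Then
\[ \rho(\C)\ge|I|+\mu(A,B). \]
\end{theorem}

\begin{proof}
Deleting the legs outside $A\cup B$ changes neither side, so assume that $\partial=A\cup B$. Fix a subspace $U\subseteq F^{I\cup B}$, and let $U'=(\C U)^\perp\subseteq F^{I\cup A}$. Regard both as subspaces of $F^E$, extending by zeros. The quantity minimized in \eqref{eq:rho} equals $|I|+|E|-\dim U-\dim U'$. By \eqref{eq:threshold}, it is therefore enough to find $\varphi:V\to[0,1]$ with
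\begin{equation}\label{eq:goal}
\dim U+\dim U'\le|E|-\mathrm{cut}(\varphi).
\end{equation}
Let $Z=\sum_jP_jU\subseteq F^V$. The definition of $U'$ says that $(P_iu')^\top(P_ju)=0$ for all $i,j$, all $u\in U$ and all $u'\in U'$. Thus
\begin{equation}\label{eq:Z}
P_jU\subseteq Z\quad\text{and}\quad P_jU'\subseteq Z^\perp\qquad\text{for every }j.
\end{equation}
We prove \eqref{eq:goal} for $\varphi=\varphi_Z$.

\smallskip\noindent\textbf{Networks without mirror edges.}
Fix a port $j$. Every edge has at most one end at port $j$, and every vertex has at most one edge there. So $P_j$ projects onto the edges that use port $j$, renames each by the vertex at that end, and pads with zeros. Suppose that $e$ is attached to $(v,j)$. Then \eqref{eq:Z} and Lemma~\ref{lem:pivot}(b)--(e) give
\[
\varphi_U(e)\le\varphi_{P_jU}(v)\le\varphi(v),\qquad
\varphi_{U'}(e)\le\varphi_{P_jU'}(v)\le1-\varphi(v).
\]
For an internal edge with ends at $v$ and $w$, we may use either end in each bound. Hence $\varphi_U(e)+\varphi_{U'}(e)\le1-|\varphi(v)-\varphi(w)|$. For a leg $e\in A$ at $v$ we have $\varphi_U(e)=0$, so the sum is at most $1-|\varphi(v)-0|$. For a leg $e\in B$ at $v$ we have $\varphi_{U'}(e)=0$, so the sum is at most $1-|\varphi(v)-1|$. Summing over $e$ and using Lemma~\ref{lem:pivot}(a) gives \eqref{eq:goal}.

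\smallskip\noindent\textbf{Characteristic other than $2$.}
Let $\Omega$ consist of all slots $V\times[k]$ and the free ends of the legs. Let $\tau$ be the linear map on $F^\Omega$ that exchanges the coordinates at the two ends of each edge and negates the coordinates of unused slots. It is a symmetric involution, so its eigenspaces $H_+$ and $H_-$ are complementary and satisfy $H_+^\perp=H_-$. The map $\iota:F^E\to H_+$ that writes $u_e$ at both ends of $e$ is an isomorphism. Put
\[
Y=\{h\in F^\Omega:\ h(\cdot,j)\in Z\text{ for all }j,\text{ and }h=0\text{ at the free ends of }A\}.
\]
Then $Y^\perp$ is described in the same way, with $Z^\perp$ and $B$ in place of $Z$ and $A$. By \eqref{eq:Z}, $\iota U\subseteq Y\cap H_+$ and $\iota U'\subseteq Y^\perp\cap H_+$. Since $Y^\perp\cap H_+=(Y+H_-)^\perp$, we have
\[
\dim(Y^\perp\cap H_+)=|E|-\dim Y+\dim(Y\cap H_-).
\]
The space $Y\cap\tau Y$ is $\tau$-invariant, so it is the direct sum of $Y\cap H_+$ and $Y\cap H_-$. Therefore
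\begin{equation}\label{eq:boundary}
\dim U+\dim U'\le|E|-\bigl(\dim Y-\dim(Y\cap\tau Y)\bigr).
\end{equation}
Let $\bar\omega$ be the other end of the edge at $\omega$, with $\bar\omega=\omega$ for an unused slot. Lemma~\ref{lem:pivot}(a)--(c) gives
\[
\dim Y-\dim(Y\cap\tau Y)\ge\sum_{\omega\in\Omega}\Bigl(\varphi_Y(\omega)-\min\{\varphi_Y(\omega),\varphi_Y(\bar\omega)\}\Bigr).
\]
Unused slots contribute $0$ to this sum. The two ends $\omega,\bar\omega$ of an edge together contribute $|\varphi_Y(\omega)-\varphi_Y(\bar\omega)|$. By Lemma~\ref{lem:pivot}(d), $\varphi_Y$ equals $\varphi(v)$ at each slot $(v,j)$, equals $0$ at the free ends of $A$, and equals $1$ at those of $B$. So the sum is $\mathrm{cut}(\varphi)$, and \eqref{eq:boundary} gives \eqref{eq:goal}.
\end{proof}

\section{Hankel matrices from Reed--Solomon codes}\label{sec:hankel}

This section and the next do not involve networks. Fix a prime $p$ and positive integers $m,s$, and set
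\begin{equation}\label{eq:params}
\Delta=2(m+1)s,\qquad N=2s\Delta+1,\qquad L=(m+1)N.
\end{equation}
Let $q$ be the least power of $p$ greater than $L$, and let $\gamma$ generate $\F_q^*$. The points $\gamma^t$, $0\le t<L$, are distinct. We split their exponents into the windows
\[ J_\ell=\{\ell N,\dots,\ell N+N-1\},\qquad 0\le\ell\le m, \]
and put $\lambda_t=\prod_{t'\ne t}(\gamma^t-\gamma^{t'})^{-1}$, where $0\le t'<L$.

\begin{defn}
For $1\le\ell\le m$, let $\widehat H_\ell$ be the $(N+\Delta)\times N$ matrix over $\F_q$ with entries
\[
\widehat H_\ell[a,b]=\sum_{t\in J_\ell}\lambda_t\,\gamma^{t(a+b)}\qquad(0\le a<N+\Delta,\ 0\le b<N).
\]
Let $H_\ell$ be the symmetric matrix formed by its first $N$ rows.
\end{defn}

We need two standard facts. The first describes the dual of a Reed--Solomon code, and the second is the folded Wronskian criterion of \cite{GK}.

\begin{fact}\label{fact:dual}
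Let $h\le L$. A vector $c\in\F_q^L$ satisfies $\sum_t\lambda_tc_t\gamma^{ta}=0$ for all $0\le a<h$ if and only if $c_t=g(\gamma^t)$ for some polynomial $g$ of degree less than $L-h$.
\end{fact}

\begin{proof}
For $\deg f<L$, Lagrange interpolation shows that $\sum_t\lambda_tf(\gamma^t)$ is the coefficient of degree $L-1$ in $f$. This gives the ``if'' direction. Both spaces have dimension $L-h$, so they are equal.
\end{proof}

\begin{fact}\label{fact:wronskian}
If $g_1,\dots,g_n\in\F_q[\xi]$ are linearly independent and have degree less than $L$, then $\det\bigl(g_j(\gamma^i\xi)\bigr)_{0\le i<n,\,1\le j\le n}$ is a nonzero polynomial.
\end{fact}

\begin{proof}
After a change of basis the degrees $d_j$ are distinct. The coefficient of $\xi^{d_1+\dots+d_n}$ is then a nonzero multiple of the Vandermonde determinant of the distinct elements $\gamma^{d_j}$.
\end{proof}

Call a tuple $\C$ \emph{expanding} if $\dim\C U\ge\dim U$ for every subspace $U$. The next lemma adapts the method of \cite{CGGRT} to our matrices.

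\begin{lemma}\label{lem:injective}
Let $\C=(C_1,\dots,C_m)$ be an expanding tuple of $r\times c$ matrices over $\F_q$, with $r,c\le s$. Then $\sum_\ell C_\ell\otimes\widehat H_\ell$ is injective.
\end{lemma}

\begin{proof}
Suppose that there is a nonzero kernel vector, and write it as a vector $u\in\F_q[\xi]^c$ of polynomials of degree less than $N$. Put $C_0=0$. The kernel equations read
\[
\sum_{\ell=0}^m\ \sum_{t\in J_\ell}\lambda_t\gamma^{ta}\,C_\ell\,u(\gamma^t)=0\qquad(0\le a<N+\Delta).
\]
Since $N+\Delta\le L$, Fact~\ref{fact:dual} gives $v\in\F_q[\xi]^r$, of degree less than $L-N-\Delta$, such that
\begin{equation}\label{eq:agree}
v(\gamma^t)=C_\ell\,u(\gamma^t)\qquad(0\le\ell\le m,\ t\in J_\ell).
\end{equation}
Let $U\subseteq\F_q^c$ be the span of the coefficient vectors of $u$, and let $\cU\subseteq\F_q[\xi]$ be the span of the coordinates of $u$. These spaces have the same dimension $w\ge1$. Put
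\[
\Phi=\{f\in\F_q^r:\ f^\top v\in\cU\},\qquad\kappa=r-\dim\Phi .
\]

We first show that $w\le\kappa$. If $f\in\Phi$, then $f^\top v$ has degree less than $N$, and by \eqref{eq:agree} it vanishes at the $N$ points of window $0$. So $f^\top v=0$. By \eqref{eq:agree} again, $f^\top C_\ell u$ vanishes at the $N$ points of window $\ell$, so it is also zero. Hence $\C U\subseteq\Phi^\perp$, and since $\C$ is expanding, $w\le\dim\C U\le\kappa$.

Now let $f_1,\dots,f_\kappa$ span a complement of $\Phi$. A basis of $\cU$, together with $f_1^\top v,\dots,f_\kappa^\top v$, forms a list of $n=w+\kappa\le2s$ linearly independent polynomials. Let $W(\xi)\ne0$ be their determinant from Fact~\ref{fact:wronskian}. Using $w\le\kappa$, we get
\begin{equation}\label{eq:degree}
\deg W\le w(N-1)+\kappa(L-N-\Delta-1)\le\kappa(L-\Delta-2).
\end{equation}
Fix $\ell$. Since $f_j^\top C_\ell u\in\cU$, we may replace each $f_j^\top v$ by $f_j^\top(v-C_\ell u)$ without changing $W$. If $t,\dots,t+n-1$ all lie in $J_\ell$, then by \eqref{eq:agree} these $\kappa$ columns vanish at $\xi=\gamma^t$. So $W$ has a zero of multiplicity at least $\kappa$ there. Each of the $m+1$ windows contains $N-n+1$ such $t$, and therefore
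\[
\deg W\ge\kappa\bigl(L-(m+1)(n-1)\bigr)>\kappa(L-\Delta).
\]
This contradicts \eqref{eq:degree}.
\end{proof}

We pass to arbitrary tuples by splitting them into an expanding part and the transpose of an expanding part.

\begin{theorem}\label{thm:approx}
For every $m$-tuple $\C$ of $r\times c$ matrices over $\F_q$ with $r,c\le s$,
\[
\rk\sum_\ell C_\ell\otimes H_\ell>N\bigl(\rho(\C)-1\bigr).
\]
\end{theorem}

\begin{proof}
Let $U_0$ attain the minimum in \eqref{eq:rho}, and put $R_0=\C U_0$. Then
\begin{equation}\label{eq:minimal}
\dim\C U-\dim U\ge\dim R_0-\dim U_0\qquad\text{for every }U.
\end{equation}
In suitable bases the $C_\ell$ are block triangular, with diagonal blocks $C'_\ell:U_0\to R_0$ and $C''_\ell:\F_q^c/U_0\to\F_q^r/R_0$.

Applying \eqref{eq:minimal} to subspaces containing $U_0$ shows that $(C''_\ell)_\ell$ is expanding. By Lemma~\ref{lem:injective}, $\sum_\ell C''_\ell\otimes\widehat H_\ell$ is injective. Replacing $\widehat H_\ell$ by $H_\ell$ deletes at most $s\Delta$ rows, so
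\[ \rk\sum_\ell C''_\ell\otimes H_\ell\ge N(c-\dim U_0)-s\Delta. \]

The transposes of the $C'_\ell$ are expanding too. Indeed, let $Y$ be a subspace of the dual of $R_0$, put $Y'=\sum_\ell C_\ell'^{\top}Y$, and let $U\subseteq U_0$ be the annihilator of $Y'$. Then $\dim U=\dim U_0-\dim Y'$. Also $Y$ annihilates $\C U$, so $\dim\C U\le\dim R_0-\dim Y$. Now \eqref{eq:minimal} gives $\dim Y'\ge\dim Y$. Since the $H_\ell$ are symmetric, the previous argument applied to the transposes yields
\[ \rk\sum_\ell C'_\ell\otimes H_\ell\ge N\dim R_0-s\Delta. \]

The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. So the total rank is at least $N\rho(\C)-2s\Delta$, and $2s\Delta<N$.
\end{proof}

\section{Exact rank by twisting}\label{sec:twist}

We now remove the error in Theorem~\ref{thm:approx}, using the rounding principle of \cite{IQS}. Let $\E=\F_{q^N}$ and $\sigma(a)=a^q$. For $c\in\E$, let $[c]$ be the diagonal matrix with entries $c,\sigma(c),\dots,\sigma^{N-1}(c)$. Let $z$ be an indeterminate, and let $\Pi$ be the $N\times N$ matrix that acts by
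\[ \Pi\,(a_0,\dots,a_{N-1})=(a_1,\dots,a_{N-1},za_0). \]
Then $\Pi[c]=[\sigma(c)]\Pi$. So the finite sums $\sum_{j\ge0}[c_j]\Pi^j$ form a subring $\cR$ of $\E[z]^{N\times N}$.

\begin{lemma}\label{lem:ring}
Consider a matrix whose $N\times N$ blocks lie in $\cR$. Its rank over $\E(z)$ is a multiple of $N$. If it is square, then its determinant lies in $\F_q[z]$.
\end{lemma}

\begin{proof}
Let $f=\sum_j[c_j]\Pi^j$ with the $c_j$ not all zero, and let $j_0$ be least with $c_{j_0}\ne0$. The matrix $\Pi$ is invertible over $\E(z)$, and it is strictly upper triangular at $z=0$. Hence $f\Pi^{-j_0}$ is, at $z=0$, triangular with the invertible diagonal $[c_{j_0}]$. So $f$ is invertible over $\E(z)$. In particular, the coefficients $c_j$ of an element of $\cR$ are unique, and its degree in $\Pi$ is well defined.

Suppose that $f,g\in\cR$ have degrees $a\ge b$ and leading coefficients $c,c'$. Then
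\[ f-[c/\sigma^{a-b}(c')]\,\Pi^{a-b}g \]
has smaller degree than $f$. By the Euclidean algorithm, invertible block row operations bring our matrix to block echelon form. Each leading block is invertible, so the rank is $N$ times the number of nonzero block rows.

Finally, applying $\sigma$ to all coefficients, with $z$ fixed, acts on $\cR$ as conjugation by $\Pi$. It therefore fixes the determinant of a square block matrix, which thus has coefficients in $\F_q$.
\end{proof}

Fix an $\F_q$-basis $\beta_1,\dots,\beta_N$ of $\E$, and regard $H_\ell$ as an $\F_q$-linear map on $\E$. Every such map is a linearized polynomial, so there are unique $c_{\ell,j}\in\E$ with $H_\ell(a)=\sum_{j<N}c_{\ell,j}\sigma^j(a)$.

\begin{defn}\label{def:X}
Let $K=\F_{q^{(s+1)N}}\supseteq\E$, and let $\theta$ generate $K$ over $\F_q$. Define
\[
X_\ell(z)=\sum_{j=0}^{N-1}[c_{\ell,j}]\,\Pi^j\in\cR,\qquad X_\ell=X_\ell(\theta)\in K^{N\times N}.
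\]
\end{defn}

\begin{theorem}\label{thm:exact}
For every $m$-tuple $\C$ of $r\times c$ matrices over $\F_q$ with $r,c\le s$,
\[
\rk\sum_\ell C_\ell\otimes X_\ell\ge N\rho(\C).
\]
\end{theorem}

\begin{proof}
Write $\rho=\rho(\C)$ and $G(z)=\sum_\ell C_\ell\otimes X_\ell(z)$. The blocks of $G(z)$ lie in $\cR$. Let $\Xi=(\sigma^i(\beta_b))_{i,b}$ be the Moore matrix of the basis, which is invertible. It sends the coordinate vector of $a\in\E$ to $\vec a=(a,\sigma(a),\dots,\sigma^{N-1}(a))$. At $z=1$, the matrix $[c]\Pi^j$ sends $\vec a$ to the corresponding vector for $c\,\sigma^j(a)$. Hence $X_\ell(1)=\Xi H_\ell\Xi^{-1}$ for every $\ell$, and Theorem~\ref{thm:approx} gives $\rk G(1)>N(\rho-1)$.

The rank of $G(z)$ over $\E(z)$ is at least $\rk G(1)$, and by Lemma~\ref{lem:ring} it is a multiple of $N$. So it is at least $N\rho$. By the same lemma, adding block rows one at a time raises the rank by $0$ or $N$ at each step. We can therefore select $\rho$ block rows of total rank $N\rho$. Repeating this with block columns gives a nonsingular $\rho\times\rho$ block submatrix.

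Its determinant is a nonzero polynomial in $\F_q[z]$. The entries of $\Pi^j$ have degree at most $1$ in $z$ for $j<N$, so this polynomial has degree at most $N\rho\le sN$. It cannot vanish at $\theta$, which has degree $(s+1)N$ over $\F_q$.
\end{proof}

\section{The tensor and its entropies}\label{sec:final}

\subsection{Combining the two bounds}

Given $p,k,s$, apply Sections~\ref{sec:hankel} and \ref{sec:twist} with $m=k^2$. Index the resulting matrices as $X_{ij}$ for $i,j\in[k]$, and let $T$ be their bilinear tensor from Definition~\ref{def:tensor}.

\begin{theorem}\label{thm:final}
Consider a network with $k$ ports and at most $s$ edges. If $p=2$, assume that it has no mirror edge. Then the state obtained by placing $T$ at every vertex obeys the RT formula.
\end{theorem}

\begin{proof}
Let $A,B$ be disjoint sets of legs. The matrix $M[I\cup A,I\cup B]$ is obtained by substituting the $X_{ij}$ into the tuple of Theorem~\ref{thm:cut}, taken over $\F_q$. That tuple has at most $s$ rows and $s$ columns. Theorems~\ref{thm:cut} and \ref{thm:exact} give
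\[
\rk M[I\cup A,I\cup B]\ge N\bigl(|I|+\mu(A,B)\bigr).
\]
Taking $A=B=\emptyset$ shows that $M[I,I]$ is invertible, so Lemma~\ref{lem:gauss} applies. For a partition $\partial=A\sqcup B$, we use the bound for $(A,B)$ and for $(B,A)$, and find that $r\ge2N\mu(A)$ in that lemma. The nonzero singular values are thus all equal, and there are at least $|K|^{2N\mu(A)}=D^{\mu(A)}$ of them. By Fact~\ref{fact:upper} there are no more.
\end{proof}

\noindent\emph{Size and running time.}
By \eqref{eq:params}, $N=4(k^2+1)s^2+1$ and $q\le p(k^2+1)N$. The number of qudits per port is
\[
d=2N[K:\F_p]=2(s+1)N^2\log_pq=O\bigl(k^4s^5\log(ks)\bigr).
\]
Shoup's deterministic algorithm \cite{Shoup} constructs an irreducible polynomial of any degree $n$ over $\F_p$ in time $\mathrm{poly}(n,p)$. It gives the field $K$, and we take $\theta$ to be a root of the defining polynomial. The subfields $\F_q$ and $\E$ are found by linear algebra, as fixed spaces of powers of the Frobenius map. We find $\gamma$ by searching $\F_q$, and the $c_{\ell,j}$ by solving linear systems. Writing $\Tr(x_i^\top X_{ij}y_j)$ in an $\F_p$-basis then gives the graph of $T$. All these steps take time $\mathrm{poly}(p,k,s)$. This proves parts (i) and (ii) of Theorem~\ref{thm:main}.

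\subsection{Holographic codes}

Knowing all entropies exactly determines the erasure-correcting properties of the associated codes.

\begin{cor}\label{cor:code}
In the setting of Theorem~\ref{thm:final}, let $\Lambda$ be a set of legs with $\mu(\Lambda)=|\Lambda|$. Then $\psi$ is proportional to an isometric encoding of $\Lambda$ into the other legs. For a partition $\partial\setminus\Lambda=A\sqcup A'$, the erasure of $A'$ is perfectly correctable if and only if $\mu(A)-\mu(A')=|\Lambda|$.
\end{cor}

\begin{proof}
The reduced state on $\Lambda$ is maximally mixed, which gives the isometry. By the criterion of Schumacher and Nielsen \cite{SN}, the erasure is perfectly correctable exactly when the coherent information $S(A)-S(A\cup\Lambda)$ equals $S(\Lambda)$. Since $\psi$ is pure, $S(A\cup\Lambda)=S(A')$. Now apply Theorem~\ref{thm:final}.
\end{proof}

\subsection{Mirror edges for qubits}

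We finish by showing that the distinction between $p=2$ and odd $p$ holds for all stabilizer tensors, and not only for ours.

\begin{prop}\label{prop:qubit}
Let $T$ be a stabilizer tensor with $k\ge4$ ports, each consisting of $d\ge1$ qubits. There is a network with at most two vertices and at most six edges on which $T$ fails the RT formula.
\end{prop}

\begin{proof}
Fixing the indices at ports $5,\dots,k$ to $0$ leaves a multiple of a stabilizer state on ports $1,\dots,4$. Suppose that it obeys the formula on the network with one vertex and these four legs. Then it is proportional to a unitary matrix $O$ from ports $1,2$ to ports $3,4$. A unitary whose associated state is a stabilizer state is a Clifford unitary, so $O$ conjugates Pauli operators to Pauli operators.

Complex conjugation sends each qubit Pauli operator to itself, up to sign. Hence conjugation by $O$ and conjugation by $\overline O$ agree up to sign on every Pauli operator. It follows that $O^\top O=\overline O^{\,-1}O$ commutes or anticommutes with every Pauli operator, and so it is a multiple of a Pauli operator.

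Now take two vertices, and join port $3$ to port $3$ and port $4$ to port $4$. Call the legs $1,2$ and $1',2'$. The state of this network is proportional to $O^\top O$, which is a tensor product of operators on single qubits. So it is a product of a state on $\{1,1'\}$ and a state on $\{2,2'\}$, and $A=\{1,1'\}$ has entropy $0$. But each vertex gives a path from a leg in $A$ to a leg outside $A$, so $\mu(A)=2$.
\end{proof}

\end{document}
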